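# Stochastic integration in UMD spaces via a single exchange operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the main theorems of van Neerven, Veraar and Weis on stochastic integration in UMD spaces: the Itô isomorphism and the characterization of stochastically integrable processes, for an arbitrary filtration. The proof constructs one operator on scalar $L^p$ that exchanges every Itô integral with its decoupled copy and stays bounded on $L^p(E)$. This operator can be applied to a random variable before that variable is known to be a vector-valued stochastic integral. The hardest implication then reduces to the convergence of conditional expectations.

## 1. The theorem

Let $H\neq\{0\}$ be a separable real Hilbert space with orthonormal basis $(h_k)$, and let $E\ne\{0\}$ be a real Banach space. Put $\mathcal H=L^2(0,T;H)$, with inner product $[\cdot,\cdot]$ and orthonormal basis $(e_k)$. We write $f\otimes x$ for the operator $g\mapsto[g,f]x$.

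Let $(\Omega,\mathcal F,\mathbb P)$ carry a filtration $\mathbb F=(\mathcal F_t)$ satisfying the usual conditions, and an $H$-cylindrical $\mathbb F$-Brownian motion. We view the latter as an isonormal Gaussian process $W:\mathcal H\to L^2(\Omega)$. Thus $W(f)$ is $\mathcal F_t$-measurable if $f$ is supported in $[0,t]$, and the family of all $W(f)$ with $f$ supported in $[t,T]$ is independent of $\mathcal F_t$. Let $W'$ be a copy of $W$ on a second probability space $\Omega'$, and put $g_k=W'(e_k)$.

The space $\gamma=\gamma(\mathcal H,E)$ consists of the bounded operators $R:\mathcal H\to E$ for which
$$jR:=\sum_k g_k\,Re_k$$
converges in $L^2(\Omega';E)$. Its norm is $\|R\|_\gamma=\|jR\|_2$.

An *elementary* integrand is a finite sum of terms $1_A\,(1_{(s,t]}h)\otimes x$ with $A\in\mathcal F_s$, $h\in H$, $x\in E$. It is both an $\mathcal L(H,E)$-valued process and a $\gamma$-valued random variable. Its integral is the corresponding sum of the terms $1_AW(1_{(s,t]}h)\,x$. The closure of the elementary integrands in $L^p(\Omega;\gamma)$ is denoted by $L^p_{\mathbb F}(\Omega;\gamma)$. For $p=0$ we use convergence in probability.

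A *process* is a map $\Phi:[0,T]\times\Omega\to\mathcal L(H,E)$ such that each $\Phi h$ is strongly measurable and adapted. It *represents* $X\in L^0(\Omega;\gamma)$ if, for each $x^*\in E^*$, we have $X^*x^*=\Phi^*x^*$ in $\mathcal H$ almost surely.

As in [7], a deterministic function $\Psi:[0,T]\to\mathcal L(H,E)$ is *$W'$-integrable*, with integral $Y\in L^0(\Omega';E)$, if $\Psi^*x^*\in\mathcal H$ and $\langle Y,x^*\rangle=W'(\Psi^*x^*)$ for all $x^*$.

Finally, $E$ is *UMD*, with constant $\beta=\beta_{p,E}$, if $\|\sum\varepsilon_id_i\|_p\le\beta\|\sum d_i\|_p$ for all finite $E$-valued $L^p$-martingale difference sequences and all signs $\varepsilon_i$. The first difference need not be centred, since the whole sequence can be multiplied by an independent random sign.

**Theorem 1** ([1, Theorems 3.5, 3.6 and 4.4]). *Let $E$ be UMD and $1<p<\infty$.*

**(a)** *The elementary integral extends uniquely to a bounded operator $I$ from $L^p_{\mathbb F}(\Omega;\gamma)$ into the space $L^p_0(\Omega,\mathcal F_T;E)$ of centred $\mathcal F_T$-measurable variables, and*
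$$\beta^{-1}\|X\|_{L^p(\Omega;\gamma)}\lesssim_p\|IX\|_p\lesssim_p\beta\|X\|_{L^p(\Omega;\gamma)}.$$
*The indefinite integral $M^X$ is a continuous martingale, and the same bounds hold for $\big\|\sup_t\|M^X_t\|\big\|_p$. If $\mathbb F$ is the augmented filtration of $W$, then $I$ is onto.*

**(b)** *Let $\Phi$ be a process with $\Phi^*x^*\in L^p(\Omega;\mathcal H)$ for all $x^*$. The following are equivalent.*

1. *There are elementary $\Phi_n$ such that $\langle\Phi_nh,x^*\rangle\to\langle\Phi h,x^*\rangle$ in measure on $[0,T]\times\Omega$ for all $h,x^*$, and $\int_0^T\Phi_n\,dW$ converges in $L^p(\Omega;E)$ to some $\eta$.*
2. *There is $\eta\in L^p(\Omega;E)$ such that $\langle\eta,x^*\rangle=\int_0^T\Phi^*x^*\,dW$ for all $x^*$.*
3. *$\Phi$ represents some $X\in L^p(\Omega;\gamma)$.*
4. *Almost every path $\Phi(\cdot,\omega)$ is $W'$-integrable, and the integrals define an element $Z\in L^p(\Omega;L^p(\Omega';E))$.*

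*In this case $X\in L^p_{\mathbb F}(\Omega;\gamma)$, the variables $\eta$ in (1) and (2) both equal $IX$, and $\|Z\|_p\eqsim_p\|X\|_{L^p(\Omega;\gamma)}$.*

Sections 3–5 contain the proof. Section 6 deduces the localized version.

## 2. Earlier proofs and what is new

The two-sided decoupling inequality for elementary integrands is due to Garling [4]. McConnell [5] showed that pathwise integrability implies stochastic integrability. Theorem 1 is due to van Neerven, Veraar and Weis [1], building on [7]. The shortest complete proof I know in the literature has three main parts.

* **The inequality for elementary integrands.** One interlaces the increments of $W+W'$ and $W-W'$. This is [1, Lemma 3.4], which follows Montgomery-Smith [6]; see also the survey [3].
* **Density of elementary integrands.** This is [1, Propositions 2.10–2.12]. A quicker device, averaging followed by a shift, appears in [2, Section 2].
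* **The implication (2)⇒(3).** This is called "the technical part" in [1] and takes five steps. One passes to finite-dimensional quotients of $E$, obtains uniform bounds there, and controls the exceptional sets. One then builds $X(\omega)$ by Pettis integration, using the reflexivity of UMD spaces, and applies the Hoffmann-Jørgensen–Kwapień theorem.

For the Brownian filtration, martingale representation gives a shortcut to the last part (cf. [1, Remark 3.8]), but this does not cover general filtrations. Yaroslavtsev's more general Burkholder–Davis–Gundy theorem [10] again proceeds by finite-dimensional approximation. Ondreját and Veraar [9] study the range of validity of weak conditions such as (2).

**The new step** is to apply the interlaced martingale transform to *all* random variables and take a weak operator limit (Lemma 3). On stochastic integrals the resulting operator is a matrix transform of the kind studied in [8]. What matters here is that it is defined everywhere and commutes with the functionals $x^*$. Used in one direction it constructs the integral, and used in the other it proves (2)⇒(3).

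The five-step argument disappears. The proof uses no quotient spaces, no reflexivity of $E$, no Hoffmann-Jørgensen–Kwapień theorem and no Pettis integrals. It also avoids the Krein–Šmulian argument of [1, Lemma 2.7] and the integration theory of [7]. The only fact used about UMD spaces is the defining inequality, and it is used once.

I keep the interlacing computation and the shifted averages, which were already short, and prove both below. Lemma 2 is the classical martingale argument for Gaussian series expansions, with a parameter.

## 3. Standard facts

We use the following textbook material. See [11] for (F1)–(F3) and [12] for (F4). None of it involves UMD.

**(F1) Pettis' theorem.** A separably valued, scalarly measurable function is strongly measurable. Two strongly measurable variables agree almost surely if they do so after applying each $x^*$. We call the latter *testing*.

**(F2) Martingales.** For any Banach space $E$, any $Z\in L^p(E)$ and increasing $\sigma$-algebras $\mathcal D_n$, we have $\mathbb E(Z|\mathcal D_n)\to\mathbb E(Z|\bigvee_n\mathcal D_n)$ in $L^p(E)$. We also use Doob's maximal inequality.

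**(F3) Gaussian sums.** The space $\gamma$ is a Banach space, $\|R\|\le\|R\|_\gamma$, and $\|RA\|_\gamma\le\|R\|_\gamma\|A\|$ for $A\in\mathcal L(\mathcal H)$. We have $R=\sum_ke_k\otimes Re_k$ in $\gamma$, so $R$ is compact. By the Kahane–Khintchine inequality, $\|jR\|_p\eqsim_p\|R\|_\gamma$.

**(F4) The real-valued Itô integral.** Call $\varphi\in L^0(\Omega;\mathcal H)$ *adapted* if it is given by a measurable adapted $H$-valued process, or equivalently by a progressive one. Such $\varphi$ form a closed subspace, and $[\varphi,f]$ is $\mathcal F_t$-measurable if $f$ is supported in $[0,t]$. The integral $\int_0^\cdot\varphi\,dW$ is a continuous local martingale. It commutes with stopping, depends continuously on $\varphi$ in probability, and satisfies the scalar Burkholder–Davis–Gundy (BDG) inequality
$$\Big\|\sup_t\Big|\int_0^t\varphi\,dW\Big|\,\Big\|_p\eqsim_p\|\varphi\|_{L^p(\Omega;\mathcal H)}.$$
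We write $I\varphi=\int_0^T\varphi\,dW$. By Itô's representation theorem and BDG, every bounded centred function of finitely many of the Brownian motions $t\mapsto W(1_{(0,t]}h_k)$ equals $I\varphi$ for some adapted $\varphi\in L^p(\Omega;\mathcal H)$.

We record two consequences of (F3). First, for contractions $A_n$ on $\mathcal H$,
$$A_n^*\to A^*\text{ strongly}\quad\Longrightarrow\quad RA_n\to RA\text{ in }\gamma\quad(R\in\gamma).\tag{3.1}$$
This is clear for finite rank $R$, since $(f\otimes x)A_n=(A_n^*f)\otimes x$. It follows for all $R$ by density.

Second, identify $L^p(\Omega;L^p(\Omega';E))$ with $L^p(\Omega\times\Omega';E)$, and define the *decoupled integral* of $X\in L^p(\Omega;\gamma)$ by $(JX)(\omega)=jX(\omega)$. For $E=\mathbb R$ we have $\gamma=\mathcal H$ and $J\varphi=\sum_kg_k[\varphi,e_k]$, that is, $(J\varphi)(\omega)=W'(\varphi(\omega))$. In general,
$$\|JX\|_p\eqsim_p\|X\|_{L^p(\Omega;\gamma)},\qquad\langle JX,x^*\rangle=J(X^*x^*).\tag{3.2}$$

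## 4. Three lemmas

Let $1<p<\infty$. The first two lemmas hold in every Banach space.

**Lemma 1 (density).** *An element $X\in L^p(\Omega;\gamma)$ belongs to $L^p_{\mathbb F}(\Omega;\gamma)$ if and only if every $X^*x^*$ is adapted. The same holds for $p=0$.*

*Proof.* Necessity is clear. For sufficiency, fix $n$ and put $t_i=iT/n$. The functions
$$f_{ik}=(n/T)^{1/2}\,1_{(t_{i-1},t_i]}h_k\qquad(1\le i\le n,\ \ 1\le k\le n\wedge\dim H)$$
are orthonormal, so $A_n=\sum_{i<n}\sum_kf_{i+1,k}\otimes f_{ik}$ is a contraction on $\mathcal H$.

On each interval after the first, $A_n^*f$ is the mean of $f$ over the preceding interval, projected onto $\operatorname{span}\{h_k:k\le n\}$. Hence $A_n^*f\to f$ when $f$ is a continuous scalar function times some $h_k$, and therefore for all $f\in\mathcal H$. By (3.1),
$$XA_n=\sum_{i<n}\sum_kf_{i+1,k}\otimes Xf_{ik}\longrightarrow X$$
pointwise on $\Omega$. The convergence also holds in $L^p$, since $\|XA_n\|_\gamma\le\|X\|_\gamma$.

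Since $\langle Xf_{ik},x^*\rangle=[X^*x^*,f_{ik}]$, (F1) shows that $Xf_{ik}$ is strongly $\mathcal F_{t_i}$-measurable. Approximating these coefficients by $\mathcal F_{t_i}$-simple functions gives elementary approximants. ∎

**Lemma 2 (recognizing decoupled integrals).** *Let $Z\in L^p(\Omega\times\Omega';E)$. Suppose that for each $x^*$ there is $\varphi_{x^*}\in L^p(\Omega;\mathcal H)$ with $\langle Z,x^*\rangle=J\varphi_{x^*}$. Then $Z=JX$ for some $X\in L^p(\Omega;\gamma)$ with $X^*x^*=\varphi_{x^*}$ for all $x^*$.*

*Proof.* Let $\mathbb E'$ denote expectation over $\Omega'$, and put
$$\xi_k=\mathbb E'(g_kZ)\in L^p(\Omega;E),\qquad X_n=\sum_{k\le n}e_k\otimes\xi_k.$$
Then $\langle\xi_k,x^*\rangle=[\varphi_{x^*},e_k]$, so testing gives
$$JX_n=\sum_{k\le n}g_k\xi_k=\mathbb E\big(Z\,\big|\,\mathcal F\otimes\sigma(g_1,\dots,g_n)\big).$$
By (F2) the right side converges in $L^p$. By (3.2), $X_n$ converges in $L^p(\Omega;\gamma)$ to some $X$. We have $Xe_k=\xi_k$ for all $k$, so $X^*x^*=\varphi_{x^*}$. Testing gives $Z=JX$. ∎

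We regard functions on $\Omega$ or $\Omega'$ as functions on $\Omega\times\Omega'$.

**Lemma 3 (the exchange operator).** *Let $E$ be UMD. There are bounded operators $U$ on $L^p(\Omega\times\Omega')$ and $U_E$ on $L^p(\Omega\times\Omega';E)$ such that*
$$\|U_E\|\le\beta,\qquad\langle U_EZ,x^*\rangle=U\langle Z,x^*\rangle\quad\text{for all }Z,\ x^*,\tag{4.1}$$
*and, for all adapted $\varphi\in L^p(\Omega;\mathcal H)$,*
$$UI\varphi=J\varphi,\qquad UJ\varphi=I\varphi.\tag{4.2}$$

*Proof.* The processes $B^\pm=W\pm W'$ are jointly Gaussian and uncorrelated, hence independent. Let $(\mathcal F'_t)$ be the filtration of $W'$. Given a partition $\pi=\{0=t_0<\dots<t_N=T\}$, let $\mathcal B_i^\pm$ be generated by the $B^\pm(f)$ with $f$ supported in $[t_{i-1},t_i]$. Define a filtration that reveals $B^+$ first on each interval:
$$\mathcal G_{2i}=\mathcal F_{t_i}\otimes\mathcal F'_{t_i},\qquad\mathcal G_{2i-1}=\mathcal G_{2i-2}\vee\mathcal B_i^+.$$
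With $\mathbb E_m=\mathbb E(\,\cdot\,|\mathcal G_m)$, put
$$U_\pi=\mathbb E_0+\sum_{m=1}^{2N}(-1)^{m+1}(\mathbb E_m-\mathbb E_{m-1}).$$
The UMD inequality gives $\|U_\pi Z\|_p\le\beta\|\mathbb E_{2N}Z\|_p\le\beta\|Z\|_p$ for $E$-valued $Z$, and hence also for scalar $Z$.

Let $A\in\mathcal F_{t_{i-1}}$, and let $f$ be supported in $[t_{i-1},t_i]$. The $\sigma$-algebras $\mathcal G_{2i-2}$, $\mathcal B_i^+$, $\mathcal B_i^-$ are independent. So $1_AB^+(f)$ is a martingale difference at step $2i-1$, and $1_AB^-(f)$ is one at step $2i$. Thus $U_\pi(1_AB^\pm(f))=\pm1_AB^\pm(f)$. Adding and subtracting shows that $U_\pi$ exchanges $1_AW(f)$ and $1_AW'(f)$. Hence $U_\pi$ satisfies (4.2) for every elementary $\varphi$ whose time points belong to $\pi$.

Direct the partitions by refinement. Since scalar $L^p$ is reflexive, closed balls of $\mathcal L(L^p)$ are compact in the weak operator topology. Let $U$ be the limit of a convergent subnet of $(U_\pi)$. Then (4.2) holds for all elementary $\varphi$. It extends to all adapted $\varphi\in L^p(\Omega;\mathcal H)$ by Lemma 1 with $E=\mathbb R$ and the boundedness of the scalar maps $I$ and $J$.

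For a finite sum $Z=\sum_lz_lx_l$, with $z_l\in L^p(\Omega\times\Omega')$ and $x_l\in E$, put $U_EZ=\sum_l(Uz_l)x_l$. This is the weak limit of $U_\pi Z$ in $L^p(\Omega\times\Omega';E)$ along the subnet, so $\|U_EZ\|_p\le\beta\|Z\|_p$. Such sums are dense. Hence $U_E$ extends by continuity, and the extension satisfies (4.1). ∎

## 5. Proof of Theorem 1

### Part (a)

For $X\in L^p_{\mathbb F}(\Omega;\gamma)$, define
$$IX:=U_EJX.$$
By (3.2) and Lemma 3,
$$\langle IX,x^*\rangle=I(X^*x^*).\tag{5.1}$$
Testing shows that $IX$ is the usual integral when $X$ is elementary, and that $U_EIX=JX$ in general. Therefore
$$\beta^{-1}\|JX\|_p\le\|IX\|_p\le\beta\|JX\|_p.$$
With (3.2), this is the required estimate. By density the extension is unique and takes values in the closed subspace $L^p_0(\Omega,\mathcal F_T;E)$.

For elementary $X$, the indefinite integral $M^X$ is a continuous martingale with $M^X_T=IX$. Doob's inequality gives
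$$\|IX\|_p\le\big\|\sup_t\|M_t^X\|\big\|_p\le\tfrac p{p-1}\|IX\|_p.$$
So $X\mapsto M^X$ extends continuously to a map $L^p_{\mathbb F}(\Omega;\gamma)\to L^p(\Omega;C([0,T];E))$. The extension preserves these bounds, the martingale property, and the identity
$$\langle M^X,x^*\rangle=\int_0^\cdot X^*x^*\,dW.\tag{5.2}$$

The range of $I$ is closed. If $\xi$ is a bounded centred function of finitely many coordinate Brownian motions, then $\xi=I\varphi$ by (F4), so the range contains $\xi x=I(\varphi\otimes x)$ for all $x\in E$. For the Brownian filtration, these variables span a dense subspace of $L^p_0(\Omega,\mathcal F_T;E)$ by (F2). Hence $I$ is onto in that case.

### Part (b)

**(2)⇒(3).** By Lemma 3,
$$\langle U_E\eta,x^*\rangle=UI(\Phi^*x^*)=J(\Phi^*x^*)\qquad(x^*\in E^*).$$
Apply Lemma 2 to $U_E\eta$.

**(3)⇒(1).** By Lemma 1, $X\in L^p_{\mathbb F}(\Omega;\gamma)$. Choose elementary $X_n\to X$. Then $IX_n\to IX$. Also $X_n^*x^*\to\Phi^*x^*$ in $L^p(\Omega;\mathcal H)$, and hence in measure on $[0,T]\times\Omega$.

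**(1)⇒(2).** By (a), the $\Phi_n$ converge in $L^p_{\mathbb F}(\Omega;\gamma)$ to some $X$ with $IX=\eta$. Comparing the limits in measure of $\langle\Phi_nh_k,x^*\rangle$ for each $k$ gives $X^*x^*=\Phi^*x^*$. Now (5.1) gives (2).

**(4)⇒(3).** By definition, $\langle Z,x^*\rangle=J(\Phi^*x^*)$. Lemma 2 gives (3), with $Z=JX$.

**(3)⇒(4).** It suffices to show that, for almost every $\omega$,
$$X(\omega)^*x^*=\Phi(\cdot,\omega)^*x^*\tag{5.3}$$
holds for all $x^*$ simultaneously. The path then has integral $jX(\omega)$, and $Z=JX$.

The ranges of all $\Phi(t,\omega)$ and almost all $X(\omega)$ lie in one separable closed subspace, so we may assume that $E$ is separable. The unit ball of $E^*$ is then weak\* compact and metrizable. Let $D$ be a countable dense subset of it. For almost every $\omega$, (5.3) holds for all $x^*\in D$. Fix such an $\omega$.

Given $x^*$ in the unit ball, choose $x_n^*\in D$ converging weak\* to $x^*$. Since $X(\omega)$ is compact, $X(\omega)^*x_n^*\to X(\omega)^*x^*$ in $\mathcal H$, and so almost everywhere along a subsequence. Also $\Phi(t,\omega)^*x_n^*\to\Phi(t,\omega)^*x^*$ weakly in $H$ for every $t$. This proves (5.3).

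Finally, the $\eta$ of (1) satisfies (2), and any $\eta$ satisfying (2) equals $IX$ by (5.1) and testing. The estimate for $Z=JX$ is (3.2). ∎

## 6. The localized theorem

For completeness we deduce [1, Theorems 5.5, 5.9 and 5.12]. The stopping argument is the usual one, as in [1, 5].

**Theorem 2.** *Let $E$ be UMD.*

**(a)** *The map $X\mapsto M^X$ extends uniquely to a linear homeomorphism of $L^0_{\mathbb F}(\Omega;\gamma)$ onto a closed subspace of $L^0(\Omega;C([0,T];E))$. This subspace consists of continuous local martingales starting at $0$, and for the Brownian filtration it contains all of them. For $1<p<\infty$,*
$$\mathbb E\sup_t\|M_t^X\|^p\eqsim_{p,E}\mathbb E\|X\|_\gamma^p,$$
*with infinite values allowed.*

**(b)** *For a process $\Phi$ with $\Phi^*x^*\in L^0(\Omega;\mathcal H)$ for all $x^*$, conditions (1)–(4) remain equivalent after the following changes.*

* *In (1) and (2), use indefinite integrals, and replace $\eta\in L^p(\Omega;E)$ by $\zeta\in L^0(\Omega;C([0,T];E))$, with convergence in that space.*
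* *In (3), replace $L^p$ by $L^0$.*
* *In (4), require only that almost every path be $W'$-integrable.*

*In this case $X\in L^0_{\mathbb F}(\Omega;\gamma)$ and $\zeta=M^X$.*

*Proof.* Fix $1<p<\infty$.

(a) Let $X\in L^p_{\mathbb F}(\Omega;\gamma)$, and put $X_tf=X(1_{[0,t]}f)$. The $\gamma$-valued process $(X_t)$ starts at $0$ and satisfies $\|X_t\|_\gamma\le\|X\|_\gamma$. It is continuous by (3.1), and it is adapted because each $X_te_k$ is. For a stopping time $\tau\le T$, Lemma 1 gives $X_\tau\in L^p_{\mathbb F}(\Omega;\gamma)$, and testing gives $M^X_\tau=IX_\tau$.

For $a,b>0$, let $\tau$ be the first time at which $\|M_t^X\|\ge a$ or $\|X_t\|_\gamma\ge b$, with $\tau=T$ if there is none. Then $\|M^X_\tau\|\le a$ and $\|X_\tau\|_\gamma\le b$. Write $S=\sup_t\|M_t^X\|$. Chebyshev's inequality and Theorem 1(a), applied to $X_\tau$, give
$$\mathbb P(S\ge a)\le C(b/a)^p+\mathbb P(\|X\|_\gamma\ge b),$$
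$$\mathbb P(\|X\|_\gamma\ge b)\le C(a/b)^p+\mathbb P(S\ge a),$$
where $C$ depends only on $p$ and $E$. So the linear map $X\mapsto M^X$ and its inverse are continuous for convergence in probability. By density and completeness, the map extends to a homeomorphism of $L^0_{\mathbb F}(\Omega;\gamma)$ onto a closed subspace. Identity (5.2) persists.

When stopped on reaching norm $n$, the process $M^X$ is bounded, and it is a martingale by (5.2) and testing. So $M^X$ is a local martingale. For the Brownian filtration, the range contains all bounded continuous martingales starting at $0$, by Theorem 1(a). Being closed, it contains all continuous local martingales starting at $0$.

For the moment estimate, it remains to show that $S\in L^p$ implies $X\in L^p(\Omega;\gamma)$. In this case scalar BDG gives $X^*x^*\in L^p(\Omega;\mathcal H)$, and Lemma 2 applied to $U_EM_T^X$ gives the claim.

(b) The implications (3)⇒(1)⇒(2) and (3)⇒(4), and the final assertion, are proved as in Section 5. One uses part (a), (5.2), and Lemma 1 with $p=0$.

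Assume (2). By (F1), $\zeta$ is adapted and starts at $0$. Let $\tau_n=T\wedge\inf\{t:\|\zeta_t\|\ge n\}$. By scalar BDG, $1_{[0,\tau_n]}\Phi$ satisfies the hypothesis of Theorem 1(b). It satisfies condition (2) there with $\eta=\zeta_{\tau_n}$, so it represents some $X^{(n)}$. Almost surely $\tau_n=T$ for some $n$. Set $X=X^{(n)}$ for the least such $n$. Then $\Phi$ represents $X$, which is (3).

Assume (4). The integral of almost every path is Gaussian, so it lies in $L^p(\Omega';E)$ by Fernique's theorem. Lemma 2, with $\Omega$ a single point, gives $X(\omega)\in\gamma$ satisfying (5.3) for all $x^*$. By Hahn–Banach, $X(\omega)$ takes values in the closed span of the ranges of $\Phi$, which is separable. Each $Xe_k$ is scalarly measurable by (5.3), hence strongly measurable by (F1). So $X=\sum_ke_k\otimes Xe_k$ is strongly measurable, and (3) holds. ∎

## References

1. J. van Neerven, M. Veraar, L. Weis, *Stochastic integration in UMD Banach spaces*, Ann. Probab. 35 (2007), 1438–1478. arXiv:math/0610619.
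2. J. van Neerven, M. Veraar, L. Weis, *Conditions for stochastic integrability in UMD Banach spaces*, in Banach Spaces and their Applications in Analysis, de Gruyter, 2007. arXiv:0805.1458.
3. J. van Neerven, M. Veraar, L. Weis, *Stochastic integration in Banach spaces – a survey*. arXiv:1304.7575.
4. D. J. H. Garling, *Brownian motion and UMD-spaces*, Lecture Notes in Math. 1221, Springer, 1986, 36–49.
5. T. R. McConnell, *Decoupling and stochastic integration in UMD Banach spaces*, Probab. Math. Statist. 10 (1989), 283–295.
6. S. Montgomery-Smith, *Concrete representation of martingales*, Electron. J. Probab. 3 (1998), no. 15.
7. J. van Neerven, L. Weis, *Stochastic integration of functions with values in a Banach space*, Studia Math. 166 (2005), 131–170.
8. S. Geiss, S. Montgomery-Smith, E. Saksman, *On singular integral and martingale transforms*. arXiv:math/0701516.
9. M. Ondreját, M. Veraar, *Weak characterizations of stochastic integrability and Dudley's theorem in infinite dimensions*. arXiv:1205.5438.
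10. I. Yaroslavtsev, *Burkholder–Davis–Gundy inequalities in UMD Banach spaces*, Comm. Math. Phys. 379 (2020), 417–459.
11. T. Hytönen, J. van Neerven, M. Veraar, L. Weis, *Analysis in Banach Spaces*, Vol. I (Chapters 1, 3) and Vol. II (Chapters 6, 9), Springer, 2016 and 2017.
12. O. Kallenberg, *Foundations of Modern Probability*, 2nd ed., Springer, 2002, Chapters 17–18; I. Karatzas, S. Shreve, *Brownian Motion and Stochastic Calculus*, 2nd ed., Springer, 1991, Chapters 1 and 3.
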